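\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\req}[1]{(\ref{#1})}
\newcommand{\avg}[1]{\langle{#1}\rangle}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Prb}{\mathrm{Prob}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{frontmatter}
\title{Wild fluctuations in minority games with memory: cascade and
condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive rigorously the delayed, giant price changes of the crowded
grand-canonical Minority Game with finite score memory. With $N$
speculators, $P$ information patterns and a memory of $P/\lambda$ steps,
large initial scores that favour no pattern lead to price changes of
order $N$ after $P\log P/[(1+2\lambda)\log(1+2\lambda)-2\lambda]$ steps.
The volatility then condenses on a single pattern, where it stays for at
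least $P(N/P)^{1/(2\lambda)-o(1)}$ steps.
\end{abstract}
\begin{keyword} Minority Game \sep finite memory \sep large price changes
\sep condensation \sep metastability
\end{keyword}
\end{frontmatter}

\section{Introduction}

A market of forgetful traders can have time scales much longer than the
memory of any of them. The Minority Game (MG) \cite{CZ97} offers a clear
example in its Grand Canonical version (GCMG), where agents may stay out
of the market \cite{SZ99,CM03}. Challet, Marsili and De Martino
\cite{CMD04} let the scores of the GCMG decay over $P/\lambda$ steps, $P$
being the number of information patterns. In their simulations of crowded
markets, wild fluctuations appeared only after a time much longer than
$P/\lambda$, were proportional to the number $N$ of speculators, and were
tied to one pattern at a time. They left the explanation as a challenge,
since the usual replica and generating functional solutions break down
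for $\lambda>0$.

As far as we know, these observations have not been derived. The
dynamical mean-field equations of the batch game with finite memory were
treated numerically in \cite{CDMP06}. A spherical batch GCMG with finite
memory was solved in \cite{BRG08}, but its dynamics is effectively
harmonic and is averaged over the patterns. The closest results concern
the standard MG with infinite memory and few patterns. There, different
signals are known to elicit steps of different sizes \cite{YTW06}, and
peaks of demand of order $N$ can follow one critical history \cite{WW11}.
Feedback instabilities were proposed as the origin of fat tails in
\cite{CM03,PP12}.

Here we treat the on-line GCMG itself, with quenched strategies, and use
neither replicas nor any assumption on the stationary state. We first
show that forgetting drives a slow multiplicative cascade, which
concentrates the volatility on fewer and fewer patterns, and we compute
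its duration exactly. We then prove that a single pattern takes over, and
that the market remembers which one for a time that grows as a power of
$N/P$.

\section{Finite memory in the crowded Grand Canonical MG}

Speculator $i=1,\ldots,N$ holds a strategy $a_i\in\{-1,1\}^P$ and trades
when his score $U_i$ is positive. There are also $N_p\le N$ producers,
who always trade and whose strategies add up to a vector $\Omega$. All
strategies are independent and uniform, and so are the patterns
$\mu(t)\in\{1,\ldots,P\}$. The price change is $A(t)=A^{\mu(t)}(t)$,
where $A^\mu=\Omega^\mu+\sum_i a_i^\mu 1\{U_i>0\}$, and
\begin{equation}
U_i(t+1)=\rho\,U_i(t)-a_i^{\mu(t)}A(t)-\eps,\qquad \rho=1-\lambda/P .
\end{equation}
We fix $\lambda>0$ and $\eps\ge0$, put $n=N/P$ and $L=\log P$, and take
the crowded limit
\begin{equation}
P\to\infty,\qquad n/L^2\to\infty .
\label{limit}
\end{equation}

Scores of the form $U_i=(N/2)\,a_i\cdot x-\eps P/\lambda$, with
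$x\in\mathbb{R}^P$, keep this form. They attract all other scores
exponentially, hence carry every stationary state, and we take the
initial conditions among them. The game then reads
\begin{equation}
x(t+1)=\rho\,x(t)-G_{\mu(t)}e_{\mu(t)},\qquad
G=\frac2N\Big[\Omega+\sum_i a_i1\{a_i\cdot x>\theta\}\Big],
\label{dyn}
\end{equation}
where $e_\mu$ are the unit vectors, $\theta=2\eps/(\lambda n)$ and
$G_\mu=2A^\mu/N$. We write $r=|x|$ for the Euclidean norm. The volatility
is $\sigma^2=P^{-1}\sum_\mu(A^\mu)^2=N^2|G|^2/4P$. We assume
$r(0)\le2P/\lambda$, a bound that the dynamics will be seen to preserve.

A start is {\em macroscopic} if $r(0)$ stays in a fixed compact subset of
$(0,\infty)$, so that scores are of order $N$. It is {\em diffuse} if in
addition $|x(0)|_\infty\le P^{-1/2+o(1)}$. The market is {\em condensed
on $\mu$} if
\begin{equation}
|G-\sgn(x_\mu)e_\mu|\le 2C_0/\sqrt n ,
\label{cond}
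\end{equation}
with $C_0$ the absolute constant of \req{unif} below. Then
$|A^\mu|\simeq N/2$, while the root mean square of $A^\nu$ over the other
patterns is $O(\sqrt N)$. The market is {\em dormant} if $r\le8\theta$,
so that typical scores are at most of order $\eps P/\lambda$. Finally,
let
\begin{equation}
t^*=\frac{P\log P}{v},\qquad v=(1+2\lambda)\log(1+2\lambda)-2\lambda .
\label{tstar}
\end{equation}

The following results hold in the limit \req{limit}, for all draws of the
strategies outside a set of probability $O(2^{-P})$. Probabilities refer
to the patterns. Fix any $0<\eta<1$ and $0<\gamma<1/(2\lambda)$.

{\bf (A) Onset.} {\em Let $t_\delta$ be the first time at which
$|A(t)|\ge\delta N$. For a diffuse start and every $\delta>0$,
\[
\Prb\{t_\delta\le(1-\eta)t^*\}\to0,\qquad
\Prb\{t_\delta>(1+\eta)t^*\}\le C\delta+o(1),
\]
with $C$ independent of $\delta$. The time average of $\sigma^2$ up to
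$(1-\eta)t^*$ is $(1+o(1))N^2/(2\pi P)$ in probability.}

{\bf (B) Condensation.} {\em For a macroscopic start there is a constant
$k$ such that, with probability at least $1-\eta-o(1)$, the market
condenses on some pattern within $kP\log N$ steps and stays condensed on
it during all the next $Pn^\gamma$ steps. If $x(0)=e_\mu/2$, it is
condensed on $\mu$ during all the first $Pn^\gamma$ steps with
probability $1-o(1)$.}

{\bf (C) Long times.} {\em For any start and any window of $Pn^\gamma$
steps, the expected fraction of time during which the market is neither
condensed nor dormant is $O(n^{-\gamma}\log N)$. If $\eps=0$ and
$N_p\ge1$, this bound holds for all the time during which it is not
condensed. If moreover $\lambda<1$, the averages over the window and the
patterns obey}
\[
\avg{A^2}=(1+o(1))\frac{N^2}{4P},\qquad
\frac{\avg{A^4}}{\avg{A^2}^2}=(1+o(1))P .
\]

In particular, (C) applies to every stationary state. Dormancy cannot be
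excluded in general, since $x=0$ is absorbing when there are no
producers. As $v\simeq2\lambda^2$ for small $\lambda$, the delay $t^*$
exceeds the memory time by a factor close to $\log P/(2\lambda)$.

Below, $c$ and $C$ are positive constants independent of $P$ and $N$,
which are taken large enough. A {\em sweep} is $P$ steps.

\section{The response of a crowded market}

Let $\Ex_a$ and $\Prb_a$ refer to one uniform strategy $a$, and put
$g(x)=\Ex_a[a\sgn(a\cdot x-\theta)]$, with $\sgn0=-1$. Bessel's
inequality gives $|g|\le1$.

{\em Quenched disorder.} With probability $1-O(\mathrm{e}^{-P})$,
\begin{equation}
\sup_x|G(x)-g(x)|\le C_0/\sqrt n .
\label{unif}
\end{equation}
This follows from standard empirical process bounds \cite{Ver18}. Take a
$1/2$-net of $5^P$ unit vectors $w$. By symmetrization, the $L^P$ norm of
$\sup_H|\sum_i(a_i1_H(a_i)-\Ex_a\,a1_H(a))|$, over half-spaces $H$, is at
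most four times that of
\[
\max_w\,\sup_H\sum_i\varsigma_i\,(a_i\cdot w)1_H(a_i),
\]
where the $\varsigma_i$ are independent signs. Condition on the
strategies, and let $\|a\|$ be the operator norm of their matrix.
Half-spaces have VC dimension $P+1$, so their covering number at radius
$y<1$, in the $L^2$ norm of any probability measure, is at most
$(2/y)^{CP}$. By Dudley's bound, the supremum for fixed $w$ has mean at
most $C\|a\|\sqrt P$. By bounded differences, its fluctuations are
sub-Gaussian on the scale $\|a\|$. The maximum over $w$ thus has
conditional $L^P$ norm at most $C\|a\|\sqrt P$. Since $\|a\|$ has $L^P$
norm at most $C\sqrt N$, Markov's inequality bounds the speculators'
error by $C\sqrt{NP}$ with probability $1-\mathrm{e}^{-P}$. Hoeffding's
inequality and the net give the same bound for $|\Omega|$, which proves
\req{unif}.

From now on we use only \req{unif} and, when $N_p\ge1$, that
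$\Omega\ne0$. In particular $|G|\le2$, so that $r\le2P/\lambda$ is
preserved.

{\em One pattern against the others.} For a given $\mu$, let $u=|x_\mu|$,
let $z$ be the vector of the other coordinates, and let $s=|z|$. Then
\begin{equation}
g_\mu=\sgn(x_\mu)\,\Prb_a\{\theta-u<a\cdot z\le\theta+u\}.
\label{infl}
\end{equation}
If $u>2\theta$, then $\sgn(a\cdot x-\theta)=a^\mu\sgn x_\mu$ unless
$|a\cdot z|\ge u/2$. The inequalities of Hoeffding and Bessel give
\begin{equation}
|G-\sgn(x_\mu)e_\mu|\le3\exp(-u^2/16s^2)+C_0/\sqrt n .
\label{dict}
\end{equation}
If $r>2\theta$, the Paley--Zygmund inequality gives
$\Prb_a\{a\cdot x>r/2\}\ge3/32$, hence $x\cdot g\ge3r/32$. Moreover, a
half-space of measure $q\le1/2$ has a coordinate whose influence, here
$|g_\mu|$, is at least $cq\min\{1,|x|_\infty\sqrt{\log(1/q)}/r\}$
\cite{KK19}; a weaker bound from \cite{MORS10} would also do. Exchanging
two coordinates of $a$ shows that the largest $|x_\mu|$ has the largest
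influence. Thus, for $r>2\theta$,
\begin{equation}
|g|\ge3/32,\qquad\mbox{and}\quad |g_\mu|\ge c|x_\mu|/r
\quad\mbox{if }|x_\mu|=|x|_\infty .
\label{lower}
\end{equation}

{\em Many small coordinates.} Let $\varphi$ and $\Phi$ be the normal
density and distribution function, and $\tau(z)=\sum_\nu|z_\nu|^3$. For
any vector $z$ with $s=|z|$ in a compact subset of $(0,\infty)$, and for
bounded $y$, write $h=\Ex_a[a1\{a\cdot z>y\}]=\varphi(y/s)z/s+d$. Then
\begin{equation}
|d|_\infty+\sum_\nu|z_\nu d_\nu|+|d|^2\le C\tau(z).
\label{gauss}
\end{equation}
To prove it we may assume that $s=1$ and that $\tau$ is small. We use the
Berry--Esseen theorem \cite{CGS11}: for a unit vector $w$, the law of
$a\cdot w$ is within $C\tau(w)$ of the normal law, in both the Kolmogorov
and the Wasserstein distances. Applied to the sum without its term $\nu$,
it gives $h_\nu=\varphi(y)z_\nu+O(\tau)$, which is the first bound.

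Next, let $J$ be a set of indices with $\sum_Jz_\nu^2\le1/2$. Put
$X=\sum_Ja^\nu z_\nu$, and let $s'^2\ge1/2$ be the variance of the rest
of the sum. Then
\[
\sum_Jz_\nu h_\nu=\Ex_a\Big[X\,\Phi\Big(\frac{X-y}{s'}\Big)\Big]+O(\tau)
=\varphi(y)\sum_Jz_\nu^2+O(\tau).
\]
In the last step the terms of $X$ are replaced one by one with Gaussians,
at a total cost $O(\tau)$ because the function of $X$ has a bounded third
derivative. Each of the sets $\{z_\nu d_\nu>0\}$ and $\{z_\nu d_\nu<0\}$
splits into at most five sets like $J$, and the second bound follows.

The third uses the argument of the ``$2/\pi$ theorem''
\cite{KKMO07,MORS10}. We have $h\cdot z=\varphi(y)+O(\tau)$, so
$|h|\ge c$. Since $\tau(d)\le|d|_\infty|d|^2$, the unit vector $w=h/|h|$
has $\tau(w)\le C\tau$. Therefore
\[
|h|=\Ex_a[(a\cdot w)1\{a\cdot z>y\}]
\le\Ex_a(a\cdot w-y)_++y\,\Prb_a\{a\cdot z>y\}\le\varphi(y)+C\tau,
\]
and $|d|^2=|h|^2-2\varphi(y)\,h\cdot z+\varphi(y)^2\le C\tau$.

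{\em Drifts.} Let $\LL f=P\,\Ex[f(x(t+1))-f(x(t))\,|\,x(t)]$ be the drift
of $f$ per sweep. The mean change of $f$ up to a bounded stopping time
$T$ is $P^{-1}\Ex\sum_{t<T}\LL f$. For instance,
\begin{equation}
\LL r^2=-P(1-\rho^2)r^2-2\rho\,x\cdot G+|G|^2 .
\label{energy}
\end{equation}
We fix $R\ge4$ with $\lambda R^2\ge10(R+1)$, so that
$\LL r^2\le-\lambda r^2$ for $r\ge R$, and a small $r_0>0$. For a
macroscopic start we also require $r(0)\in[r_0,R]$.

\section{The build-up of fluctuations}

The mechanism is as follows. While all $x_\mu$ are small,
$G\simeq\kappa x$ with $\kappa=\sqrt{2/\pi}/r$. Each occurrence of $\mu$
then multiplies $|x_\mu|$ by $m=|1-\kappa|$. To make up for forgetting,
$r$ settles at the value $r_*$ at which $m=m_*=\sqrt{1+2\lambda}$. Since
$m_*>1$, the market overreacts, and patterns that happen to occur often
are amplified. Under the weights $x_\mu^2$, occurrences come at rate
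$m_*^2$ per sweep, so $\log x_\mu^2$ grows at speed
$m_*^2\log m_*^2-2\lambda=v$. It needs $L/v$ sweeps to go from $-L$ to
$0$. This is the freezing mechanism of the random energy model
\cite{Der81}, also known in models of wealth \cite{BM00}. We now turn it
into a proof.

For small $\delta$, let
$\mathcal D=\{r_0/2\le r\le2R,\ |x|_\infty<\delta\}$, where $r_0<r_*$. In
this section constants do not depend on $\delta$. Put $\tau=\tau(x)$ and
$\xi=\tau+n^{-1/2}$. In $\mathcal D$, \req{unif} and \req{gauss} give
\begin{equation}
G=\kappa x+d,\qquad |d|_\infty+\sum_\mu|x_\mu d_\mu|+|d|^2\le C\xi .
\label{lin}
\end{equation}
Hence $|G|_\infty\le C\delta$, and one step later we still have
$r_0/4\le r\le3R$ and $|x|_\infty\le C\delta$. Let $D=m^2-m_*^2$. It has
the sign of $r_*-r$, and $|D|$ is comparable to $|r-r_*|$.

Let $\psi$ have a Lipschitz derivative on this range of $r^2$. Let $F$ be
even, with $F(0)=0$ and $F'$ Lipschitz with constant $\Lambda$ on
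$[-C\delta,C\delta]$, and put $S_F=\sum_\mu F(x_\mu)$. Then, in
$\mathcal D$,
\begin{align}
\LL\,\psi(r^2)&=\psi'r^2D+O(\xi),\label{dpsi}\\
\LL\,[\psi(r^2)S_F]&=\psi'r^2DS_F
+\psi\sum_\mu[F(mx_\mu)-F(x_\mu)-\lambda x_\mu F'(x_\mu)]\nonumber\\
&\quad+O(\Lambda\xi).\label{dF}
\end{align}
Indeed, replacing $F(\rho x_\mu-G_\mu)-F(\rho x_\mu)$ by
$F(mx_\mu)-F(x_\mu)$ costs
$O(\Lambda)(|x_\mu d_\mu|+d_\mu^2+x_\mu^2/P)$. When $\mu$ is drawn, the
increments of $r^2$ and of $S_F/\Lambda$ are $O(x_\mu^2+d_\mu^2+1/P)$.
Their squares add up to $O(\xi)$, because $\tau\ge r^3/\sqrt P$, and this
bounds the second-order terms.

Start in $\mathcal D$ with $r\in[r_0,R]$. Let $T$ be the exit time from
$\mathcal D$, capped at a horizon of at most $2t^*$, and let
$I=P^{-1}\Ex\sum_{t<T}\xi$ be the accumulated error.

{\em The error is small.} Take $F(y)=|y|^3$, for which
$\Lambda=O(\delta)$, and $Q=\tau r^{-3m_*}$. Since $m^3$ is convex in
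$m^2$,
\[
\LL Q=[m^3-1-3\lambda-\tfrac32m_*D]\,Q+O(\delta\xi)
\ge(m_*^3-1-3\lambda)Q-C\delta\xi .
\]
Now $m_*^3>1+3\lambda$, so $\LL Q\ge c\tau-n^{-1/2}$ for small $\delta$.
As $L/\sqrt n\to0$,
\begin{equation}
I\le C\,\Ex\,\tau(x(T))+o(1)\le C\delta+o(1).
\label{I}
\end{equation}
In \req{dpsi}, take for $\psi$ first $(r^2-r_*^2)^2$ and then the squared
distance from $r^2$ to $[r_0^2,R^2]$. This gives
\begin{equation}
P^{-1}\Ex\sum_{t<T}D^2\le C,\qquad
\Prb\{r(T)\notin[r_0/2,2R]\}\le CI .
\label{rexit}
\end{equation}

{\em The weight moves at speed $v$.} For a smooth $f$ with values in
$[0,1]$ and bounded derivatives, let
\[
Y_t=\frac1{r^2}\sum_\mu x_\mu^2f(\ell_\mu),\qquad
\ell_\mu=\frac{\log x_\mu^{-2}+vt/P}{L}.
\]
Here $\Lambda=O(1)$, and the bracket in \req{dF} equals
\[
x_\mu^2\,[Df+(2\lambda-m^2\log m^2)f'/L+O(L^{-2})].
\]
The term $Df$ cancels against the derivative of $\psi=1/r^2$. The
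explicit dependence on time adds $vf'/L$ inside the bracket, up to a
total error $O(1/P)$. Since $v+2\lambda=m_*^2\log m_*^2$, the drift of
$Y$ is $O(\xi+|D|/L+L^{-2})$. By \req{rexit} and the Cauchy--Schwarz
inequality,
\begin{equation}
|\Ex Y_T-Y_0|\le CI+o(1).
\label{transport}
\end{equation}

{\em Upper bound on the delay.} Take the horizon $(1+\eta)t^*$, with
$f=0$ below $1+\eta/3$ and $f=1$ above $1+2\eta/3$. Then
$Y_0\le P^{-\eta/3}/r_0^2$ for any start, whereas $Y_T=1$ if
$x(T)\in\mathcal D$. From \req{I}--\req{transport},
\begin{equation}
\Prb\{|x(T)|_\infty\ge\delta\}\ge1-C\delta-o(1).
\label{seed}
\end{equation}
By \req{unif} and \req{infl}, an occurrence of $\mu$ leaves $|x_\mu|$ at
most $\max\{|x_\mu|+C_0/\sqrt n,|G_\mu|\}$. By Chernoff's bound, with
probability $1-o(1)$ no pattern occurs more than $CL$ times before
$2t^*$. From a diffuse start, $|x|_\infty$ can then reach $\delta$ only
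after a step with $|G_{\mu(t)}|\ge\delta/2$, that is
$|A(t)|\ge\delta N/4$. This proves the upper bound in (A).

{\em Lower bound on the delay.} Take the horizon $(1-\eta)t^*$, with
$f=1$ below $1-2\eta/3$ and $f=0$ above $1-\eta/3$. A diffuse start has
$Y_0=0$. At time $T$, every coordinate with $x_\mu^2\ge P^{-\eta/3}$ has
$f(\ell_\mu)=1$, so $\tau(x(T))\le C\delta Y_T+o(1)$. Now \req{I} and
\req{transport} give $I\le C\delta I+o(1)$. For small $\delta$, both $I$
and $\Ex Y_T$ therefore vanish in the limit. An exit with
$|x|_\infty\ge\delta$ implies $Y_T\ge c\delta^2$, and an exit through $r$
has probability at most $CI$. Hence, with probability $1-o(1)$, the market
stays in $\mathcal D$ up to the horizon. There $|A|\le C\delta N$, with
$\delta$ as small as we like, and $|G|^2=2/\pi+O(\xi)$ by \req{lin}. This
completes the proof of (A).

\section{Condensation on a single pattern}

We first show that a condensate is long-lived, and then that it is
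reached. We single out pattern $1$, with $u$, $z$ and $s$ as in
\req{infl}, and write $G_z$ for the other components of $G$.

{\em Lifetime of a condensate.} When $s\ll u$, an occurrence of pattern
$1$ sends $u$ close to $|1-u|$, while $z$ decays. The danger is that $u$
comes too close to $0$ or $1$. Choose $2\gamma<p<b<1/\lambda$, put
$\beta=(1-\lambda b)/4$ and $\chi=1-p/b$, and define
\[
W=V(u)\,\zeta^p,\qquad V(u)=B+u^{-b}+\beta(1-u)^{-b},\qquad
\zeta^2=s^2+K^2/n,
\]
with $W=\infty$ unless $0<u<1$. We claim that, for suitable constants
$B\ge1$, $K$ and $w\le\beta$,
\begin{equation}
\LL W\le-cW+Cn^{-p/2}\qquad\mbox{whenever }W\le w .
\label{lyap}
\end{equation}
If $W\le w$, then $\zeta^p\le w$ and
$\min\{u,1-u\}\ge\zeta^{p/b}\ge\zeta$. So \req{dict} gives
\begin{equation}
|G-\sgn(x_1)e_1|\le3\exp(-\zeta^{-2\chi}/16)+C_0/\sqrt n\le\eta_1\zeta,
\label{close}
\end{equation}
where $\eta_1$ is as small as we wish if $K$ is large and $w$ is small.

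After an occurrence of pattern $1$, the new value $u^+$ obeys
$u^+\ge(1-\eta_1)(1-u)$ and $1-u^+\ge(\rho-\eta_1)u$. Since
$\LL V=V(u^+)+(P-1)V(\rho u)-PV(u)$,
\begin{align*}
\LL V\le{}&[2\beta+(P-1)\rho^{-b}-P]\,u^{-b}\\
&+\Big[2-\beta P+\beta P\Big(1+\frac{\lambda u}{P(1-u)}\Big)^{-b}\Big]
(1-u)^{-b}.
\end{align*}
The first bracket tends to $-2\beta$. The second is at most $2$,
decreases with $u$, and tends to $2-\beta\lambda bu/(1-u)$, so it is below
$-1$ beyond some fixed $u<1$. Hence $\LL V\le C_1-\beta(V-B)$, where
$C_1\ge1$ does not depend on $B$.

Decay multiplies $\zeta^p$ by $1-(1+o(1))\lambda ps^2/(P\zeta^2)$. An
occurrence of $\nu\ne1$ changes $\zeta^2$ further by at most
$2|x_\nu G_\nu|+G_\nu^2$, and by \req{close} these amounts add up to at
most $3\eta_1\zeta^2$. The new values of $\zeta^p$, summed over
$\nu\ne1$, are thus at most $(P-1+\omega)\zeta^p$, where
$\omega=C_2\eta_1-\lambda ps^2/2\zeta^2$ and $C_2$ depends only on $p$.
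An occurrence of pattern $1$ does not increase $\zeta$. As
$B\le V(\rho u)\le2V(u)$,
\begin{align*}
\LL W&\le\zeta^p\,[\LL V+\omega V(\rho u)]\\
&\le\zeta^p\Big[C_1-\beta(V-B)+2C_2\eta_1V
-\frac{\lambda pB}2\Big(1-\frac{K^2}{n\zeta^2}\Big)\Big].
\end{align*}
Take $B=4C_1/(\lambda p)$ and then $\eta_1$ small. This yields
$\LL W\le-2cW+C\zeta^{p-2}/n$. The last term is at most $cW$ when
$n\zeta^2$ exceeds a large constant, and is $O(n^{-p/2})$ otherwise. This
proves \req{lyap}.

Let $w_n=(16\log n)^{-p/2\chi}$. By \req{close}, the market is condensed
whenever $W\le w_n$. Call {\em core} the set where $W\le n^{-\gamma}$ for
some pattern. Optional stopping in \req{lyap} shows that, from the core,
\begin{equation}
\Prb\{W>w_n\mbox{ within }n^\gamma\mbox{ sweeps}\}
\le\frac{n^{-\gamma}+Cn^{\gamma-p/2}}{w_n}\to0 .
\label{life}
\end{equation}
The point $e_1/2$ is in the core, which proves the last part of (B). If
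instead $W\le w'<w$ initially, $W$ exceeds $w$ within $C\log n$ sweeps
with probability at most $w'/w+o(1)$. On the complementary event, its
final value contributes $O(n^{-p/2})$ to the mean. So the core is reached
within $C\log n$ sweeps with probability at least $1-w'/w-o(1)$.

{\em From a dominant pattern to small $W$.} Fix $w'>0$, $u_0\in(0,1/3)$
and $y\in(0,1/2]$, and start in
\[
\mathcal E=\{s\le s_0,\ u_0\le u\le3R\}.
\]
Wait until decay has brought $u$ to at most $1-y$, which takes a bounded
number of sweeps. Pattern $1$ fails to occur meanwhile with probability
$\min\{1,(1-y)/u\}^{1/\lambda}+o(1)$. As long as it has not occurred and
$s\le\sqrt{s_0}$, \req{dict} gives $|G_z|\le s_0$ for small $s_0$, hence
$\LL s^2\le3s_0^{3/2}$. So $s$ exceeds $\sqrt{s_0}$ during this period
with probability $O(\sqrt{s_0})$. For $s_0$ small enough we thus reach
$W\le w'$ with probability at least
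\begin{equation}
\min\{1,(1-y)/u\}^{1/\lambda}-C\sqrt{s_0}-o(1).
\label{settle}
\end{equation}

{\em From a seed to a dominant pattern.} Suppose now that $r\le3R$ and
$u=|x|_\infty\ge\delta$. We show that, for a suitable $u_0$ and any fixed
$s_0\le u_0$, the set $\mathcal E$ is reached within a bounded number
$M=M_1+M_2$ of sweeps with probability at least $c$. The idea is to draw
pattern $1$ only when this amplifies it, and to check that $z$ decays the
rest of the time.

Let $m_0=(1+\lambda)^{1/4}$. Call a state {\em unstable} if
$|G_1|\ge(1+m_0)u$, and call $\nu\ne1$ {\em barred} if $|x_\nu|$ or
$|G_\nu|$ exceeds $\eta_2$. Define a modified law for the patterns as
follows. Pattern $1$ has probability $k_0/P$ in unstable states and $0$
in the others, and the unbarred patterns $\nu\ne1$ share the rest
equally. We stop on reaching $\mathcal E$, when $s>S$, or after $M$
sweeps. The constants are chosen in the order $M_1,M_2,S,k_0,\eta_2$.

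Under this law $u\le3R$, and each occurrence of pattern $1$ multiplies
$u$ by at least $m_0$. Choose $k_0$ with
$\delta\mathrm{e}^{-2\lambda M}m_0^{k_0}\ge3R$. Then pattern $1$ occurs
at most $k_0$ times, so the mean time spent in unstable states is at most
one sweep. Also,
\begin{equation}
u(t)\ge\rho^tu(0),\qquad|x_\nu(t)|\le\max\{\rho^t|x_\nu(0)|,2\eta_2\}.
\label{order}
\end{equation}
For small $\eta_2$, $u$ therefore remains the largest coordinate. By
\req{lower} there is a $u_0$, depending only on $\lambda$, such that
$r\le2u_0$ implies instability. A stable state outside $\mathcal E$ thus
has $s>s_0$.

At most $(S^2+4)/\eta_2^2$ patterns are barred, so the modified drift is
\[
\tilde\LL s^2=-(2\lambda+o(1))s^2
+(1+o(1))\sum_{\nu\ \mathrm{unbarred}}(G_\nu^2-2\rho x_\nu G_\nu).
\]
It is always at most a constant $C_3(\lambda)$, and at most
$-\lambda s^2$ for $s\ge R$. Consider a stable state with
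$s_0\le s\le R$, after $M_1$ sweeps. By \req{order},
$\tau(z)\le(3R\rho^t)^3+2\eta_2R^2$. So both $\tau(z)$ and $\tau(z)/u$
are as small as we wish, if $M_1$ is large and $\eta_2$ is small. Put
$\kappa_z=2\varphi(u/s)/s$. By \req{infl} and the Berry--Esseen theorem,
\[
\kappa_zu\le2\Phi(u/s)-1\le|G_1|+C\tau(z)+o(1)\le(1+m_0^2)\,u .
\]
This means $\kappa_z^2-2\kappa_z\le\lambda$. Moreover, \req{gauss} with
the thresholds $\theta\pm u$ gives
$|G_z-\kappa_zz|\le C\sqrt{\tau(z)}+o(1)$. Hence, after $M_1$ sweeps,
$\tilde\LL s^2\le-\lambda s_0^2/2$ in every stable state outside
$\mathcal E$.

Let $q$ be the modified probability of running for all $M$ sweeps. Since
$s^2\ge0$,
\[
0\le9R^2+C_3(M_1+1)-\tfrac12\lambda s_0^2\,(M_2q-1),
\]
so $q\le1/4$ for large $M_2$. The modified probability of stopping with
$s>S$ is at most $(9R^2+C_3M)/S^2\le1/4$ for large $S$. Thus $\mathcal E$
is reached with modified probability at least $1/2$. The true probability
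of each path is at least $k_0^{-k_0}(1-C/P)^{MP}\ge c$ times the modified
one, and the claim follows.

{\em Trials.} From any state that is not dormant, define a {\em trial} by
the following stages. It is abandoned as soon as one of them fails.

(i) If $r>R$, wait at most $3L/\lambda$ sweeps for $r\le R$. Since
$\LL r^2\le-\lambda r^2$ and $r\le2P/\lambda$, this succeeds with
probability $1-o(1)$. On arrival $r\ge\rho R-2\ge1$.

(ii) If $8\theta<r<r_0$, wait at most $M_0=1/(4+4\lambda)$ sweeps for $r$
to leave $(2\theta,r_0)$. Let $q$ be the probability that it leaves from
above. The patterns drawn in $M_0$ sweeps carry on average at most a
quarter of the initial $r^2$. So, with probability at least $2/3$, the
others carry at least a quarter of it, and they keep $r$ above $2\theta$.
In this interval $\LL r^2\ge1/200$, by \req{lower} and \req{energy}.
Hence $M_0(2/3-q)/200\le r_0^2+9q$, and $q\ge c$ because $r_0$ is small.

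(iii) Now $r\in[r_0,R]$. For a small fixed $\delta$, wait at most $2t^*$
steps for the exit from $\mathcal D$. By \req{seed}, with probability at
least $1/2$ we obtain a seed $|x|_\infty\ge\delta$ with $r\le3R$.

(iv) Pass to $\mathcal E$ and then to $W\le w'$, as shown above.

A trial lasts $O(L)$ sweeps and succeeds with probability at least
$c(w')>0$.

{\em Proof of (C).} Take $w'=w/2$ and extend a successful trial by
$C\log n$ sweeps. By \req{life}, with probability at least $c$ the market
then stays condensed for $n^\gamma$ sweeps. Let $\mathcal T$ be the
supremum, over initial states, of the mean number of sweeps spent neither
condensed nor dormant during the first $n^\gamma$ sweeps. Begin a trial
at the first such instant, and use the Markov property if it fails or if
the condensate is lost. This gives
$\mathcal T\le C\log N+(1-c)\mathcal T$, so $\mathcal T=O(\log N)$.

If $\eps=0$, the only dormant state is $x=0$. When $\Omega\ne0$ it is left
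within one sweep with probability at least $1/2$, so trials can start
there too. If also $\lambda<1$, choose $\gamma\ge1/2$, so that
$n^{-\gamma}\log N\to0$; the moments in (C) refer to such a window. The
averages of $\sum_\mu G_\mu^2$ and $\sum_\mu G_\mu^4$ then tend to $1$ by
\req{cond}, which gives the stated values.

{\em Proof of (B).} We repeat trials, and must check that the market does
not become dormant first. Take $w'=\eta w/3$. Let $\mathcal N$ be the set
where $s\le\eta_3$ and $|u-1|\le\eta_3$ for some pattern. By
\req{settle}, with $y$ and then $\eta_3$ small, $W\le w'$ is reached from
$\mathcal N$ with probability at least $1-\eta/3$.

Outside $\mathcal N$, and while $r\ge n^{-1/2}$, the next value $r'$ of
$r$ is at least $cr$. To see this, let $u$ and $s$ refer to the pattern
drawn, and take $\eta_4$ small. If $s\ge\eta_4r$, then
$r'\ge\rho\eta_4r$. Otherwise $|u-1|>\eta_3$, and \req{dict} gives
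$r'\ge|\rho u-1|-\eta_3/4\ge cr$. In addition, every pattern but at most
one has $x_\mu^2\le r^2/2$, and then
$\log(r/r')\le\log(1/\rho)+x_\mu^2/r^2$. So the positive increments of
$\log(1/r)$ have bounded mean per sweep.

Run up to $j$ trials, with $(1-c(w'))^j\le\eta/3$, and stop at the first
success, on reaching $\mathcal N$, or when $r<n^{-1/2}$. In stages (i)
and (iii) we have $r\ge r_0/4$, and the other stages last a bounded number
of sweeps in total. By Markov's inequality, the probability of stopping
with $r<n^{-1/2}$ is $O(1/\log n)$. Since $8\theta<n^{-1/2}$, no trial
starts from a dormant state. Altogether, the core is reached within
$O(\log N)$ sweeps with probability at least $1-\eta-o(1)$, and
\req{life} completes the proof.

\section{Conclusions}

The three effects reported in \cite{CMD04} have a common cause. A crowded
market compensates for forgetting by overreacting, and this transfers the
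volatility to ever fewer patterns. Price changes of order $N$ appear at
the time \req{tstar}, and one pattern eventually carries $|A|\simeq N/2$.
The volatility then rises only by a factor $\pi/2$, but the kurtosis
reaches $P$. Since each of the $P$ condensates survives for at least
$Pn^{1/(2\lambda)-o(1)}$ steps, independence of the initial conditions
can set in only long after the agents have forgotten their initial
scores.

Our results are asymptotic and require $N/P$ to grow faster than
$\log^2P$. The sharp onset time is proved for diffuse starts, which do
not include zero initial scores. For $\eps>0$ we have not determined the
weight of dormant states at infinite times. Finally, we have bounded the
lifetime only from below. We expect the exponent $1/(2\lambda)$ to be
exact, because $n^{-1/(2\lambda)}$ is the probability that the condensed
pattern stays absent until $u$ has decayed to the noise level $n^{-1/2}$.
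Proving this would give the rate of the changes of pattern seen in
\cite{CMD04}.

\end{document}
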